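\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\M{{\mathcal M}}
\newcommand\E{{\mathcal E}}
\newcommand\id{\operatorname{id}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\osc{\operatorname{osc}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Wandering domains in all dimensions]{Bounded geometry wandering domains: rigidity in all dimensions and a bi-Lipschitz example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
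Suppose that a quasiconformal homeomorphism of a closed $n$-manifold permutes wandering domains with $\ell^n$-summable diameters, and that its iterates have uniformly bounded dilatation off these domains. We prove that the manifold is a topological sphere. If the domains have bounded geometry, then the map has at most two non-wandering points. Both conclusions apply to every $\mathcal C^1$-diffeomorphism that permutes a dense collection of domains with bounded geometry. The assumption on dilatations cannot be dropped: we construct bi-Lipschitz Denjoy type homeomorphisms of $n$-tori whose wandering domains are round balls, which disproves a conjecture of S.~Merenkov.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent
By a theorem of A.~Denjoy~\cite{De32}, a $\mathcal C^2$-diffeomorphism of the circle with irrational rotation number has no wandering interval, whereas a $\mathcal C^1$-diffeomorphism may have one. On the $n$-torus, P.~McSwiggen~\cite{McS93,McS95} found $\mathcal C^{n+1-\eps}$-diffeomorphisms that are semiconjugate to minimal translations and have wandering domains. These domains become more and more distorted under iteration. The problem of whether such distortion is unavoidable goes back to A.~Norton and D.~Sullivan~\cite{NS96}; see also~\cite{NV94}. We show that, in every dimension $n\ge2$, it is unavoidable for $\mathcal C^1$-diffeomorphisms and avoidable for bi-Lipschitz homeomorphisms.

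\subsection{Denjoy type automorphisms}
Let $\T^n=\R^n/\Z^n$, $n\ge2$. An orientation preserving homeomorphism $f$ of $\T^n$ has \emph{Denjoy type} if it is not conjugate to a translation, and $h\circ f=R\circ h$ for a minimal translation $R$ and a continuous map $h$ that is homotopic to the identity and has a non-empty countable set of fibers with more than one point. The non-empty interiors of fibers of $h$ are the \emph{wandering domains} of $f$. The complement $\Lambda$ of their union is the \emph{minimal set}. A collection of sets $D_i$ has \emph{bounded geometry} if $B(z_i,r_i)\subseteq D_i\subseteq B(z_i,Cr_i)$ for some balls $B(z_i,r_i)$ and a constant $C$ independent of $i$.

Round wandering domains were ruled out for $\mathcal C^3$-diffeomorphisms of $\T^2$ in~\cite{NS96}, for $\mathcal C^{n+1}$-diffeomorphisms of $\T^n$ by A.~Navas~\cite{Na18}, and for $\mathcal C^1$-diffeomorphisms of $\T^n$ by S.~Merenkov~\cite{Me19}. Our starting point is the following result.

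\begin{theorem}\cite[Theorem~1.3]{Me21}\label{T:Mer}
The wandering domains of a quasiconformal Denjoy type homeomorphism of $\T^n$ whose minimal set has measure zero do not have bounded geometry.
\end{theorem}

For domains that are \emph{quasi-round}, i.e., images of balls under global quasiconformal maps with a common bound on the dilatation, the assumption on the measure was expected to be unnecessary.

\begin{conjecture}\cite[Conjecture~4.1]{Me19}\label{C:Mer}
For $n\ge2$, the wandering domains of a quasiconformal Denjoy type homeomorphism of $\T^n$ cannot be quasi-round.
\end{conjecture}

Disjoint sets with bounded geometry satisfy $\sum_i(\diam D_i)^n<\infty$, by a comparison of volumes. Our first theorem therefore contains Theorem~\ref{T:Mer}. The analytic notions are recalled in Section~\ref{S:Prelim}.

\begin{theorem}\label{T:Tori}
Let $f$ be a Denjoy type homeomorphism of $\T^n$, $n\ge2$, with wandering domains $D_i$, $i\in I\neq\emptyset$, and minimal set $\Lambda$.
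\begin{enumerate}
\item[(a)] Suppose that $f$ is quasiconformal, and that $\Lambda$ has measure zero or carries an $f$-invariant measurable bounded conformal structure. Then $\sum_{i\in I}(\diam D_i)^n=\infty$.
\item[(b)] If $f$ is a $\mathcal C^1$-diffeomorphism, then the domains $D_i$ do not have bounded geometry, whatever the measure of $\Lambda$.
\end{enumerate}
\end{theorem}

Norton and Sullivan asked whether a sufficiently smooth Denjoy type map of $\T^2$ can preserve a measurable bounded conformal structure on $\Lambda$. Part~(a) shows that it cannot if the diameters of its wandering domains are square summable. We do not address the question without this restriction.

The next theorem disproves Conjecture~\ref{C:Mer} in every dimension. It shows that the assumption on $\Lambda$ cannot be deleted from Theorem~\ref{T:Mer} or from part~(a), and that $\mathcal C^1$ cannot be relaxed to bi-Lipschitz in part~(b). A collection of sets is \emph{uniformly relatively separated} if the distance between any two of them is at least a fixed positive multiple of the smaller diameter.

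\begin{theorem}\label{T:Ex}
Let $n\ge2$, and let $R(x)=x+\alpha$ be a minimal translation of $\T^n$ such that
\begin{equation}\label{E:Dioph}
\lim_{k\to\infty}\frac1k\log\dist(k\alpha,\Z^n)=0.
\end{equation}
For every $\eps\in(0,1)$ there is a Denjoy type homeomorphism $f$ of $\T^n$, semiconjugate to $R$, with the following properties.
\begin{enumerate}
\item[(a)] If $\tilde f$ is a lift of $f$ to $\R^n$, then $\tilde f-\id$ is $\eps$-Lipschitz. In particular, $f$ is bi-Lipschitz, and hence quasiconformal.
\item[(b)] The non-trivial fibers of the semiconjugacy are closed round balls. They form a single orbit and are uniformly relatively separated.
\end{enumerate}
\end{theorem}

Condition~\eqref{E:Dioph} holds for all Diophantine vectors, and so for almost every $\alpha$.

\subsection{Manifold automorphisms}
Let $\M$ be a closed connected smooth Riemannian $n$-manifold, $n\ge2$, with volume measure $\sigma$. A \emph{wandering family} for a homeomorphism $f$ of $\M$ is a non-empty collection $\{D_i\}_{i\in I}$ of pairwise disjoint non-empty open sets that are permuted by $f$, and such that $f^k(D_i)\ne D_i$ for all $i\in I$ and $k\neq0$. Its \emph{residual set} is
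$$
X=\M\setminus\bigcup_{i\in I}\overline{D_i}.
$$
We call the family \emph{dense} if its union is dense in $\M$, and \emph{thick} if there is $c>0$ with
\begin{equation}\label{E:Thick}
\sigma(D_i)\ge c\,(\diam D_i)^n,\quad i\in I.
\end{equation}
Bounded geometry implies thickness, and thickness implies that $\sum_i(\diam D_i)^n<\infty$.

F.~Kwakkel and V.~Markovic~\cite{KM10} say that $f$ \emph{permutes a dense collection of domains} if it has a dense wandering family that satisfies further topological conditions, such as disjointness of the closures. We will not need these conditions. They proved that a $\mathcal C^{1+\beta}$-diffeomorphism of a surface, $\beta>0$, that permutes a dense collection of domains with bounded geometry has zero topological entropy, and they raised the following question.

\begin{question}\cite[Question~1]{KM10}\label{Q:KM}
Can a $\mathcal C^1$-diffeomorphism of a closed surface permute a dense collection of domains with bounded geometry and have positive entropy?
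\end{question}

Uniformly relatively separated uniform quasidisks on surfaces of positive genus were excluded in~\cite[Theorems~1.7 and~1.8]{Me21}. The strongest earlier result that we know of is the following.

\begin{theorem}\cite[Theorem~1.4]{Me24}\label{T:Mer2}
On a closed oriented surface of positive genus, no $\mathcal C^1$-diffeomorphism permutes a dense collection of domains with bounded geometry.
\end{theorem}

As is remarked in~\cite{Me24}, the proof also applies to quasiconformal maps whose iterates have uniformly bounded dilatation off the domains. So, apart from the topological conditions just mentioned, the case $n=2$ of Theorem~\ref{T:Tori} for domains with bounded geometry is due to Merenkov. His proof uses the Measurable Riemann Mapping Theorem, the Nielsen--Thurston classification, and quadratic differentials, all of which are specific to surfaces. The next two theorems hold in all dimensions, and the second one describes what happens on the sphere.

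\begin{theorem}\label{T:Sphere}
Let $f$ be a quasiconformal homeomorphism of $\M$ with a wandering family $\{D_i\}_{i\in I}$. Suppose that the iterates of $f$ are uniformly quasiconformal along the residual set, and that
\begin{equation}\label{E:Sum}
\sum_{i\in I}(\diam D_i)^n<\infty.
\end{equation}
Then $\M$ is homeomorphic to the $n$-sphere.
\end{theorem}

The assumption on the iterates is void if $\sigma(X)=0$. Even in that case, and even for smooth maps, the exponent $n$ in~\eqref{E:Sum} cannot be increased; see Proposition~\ref{P:Exponent}.

\begin{theorem}\label{T:Dyn}
Suppose, in addition to the assumptions of Theorem~\ref{T:Sphere}, that the family is thick. Then $f$ has fixed points $z^+$ and $z^-$, possibly equal, such that, as $k\to+\infty$,
$$
f^{k}\to z^+\ \text{ on }\ \M\setminus\{z^-\}\quad\text{and}\quad f^{-k}\to z^-\ \text{ on }\ \M\setminus\{z^+\},
$$
locally uniformly. In particular, the non-wandering set of $f$ is $\{z^+,z^-\}$, and $f$ has zero topological entropy.
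\end{theorem}

\begin{corollary}\label{C:C1}
Let $f$ be a $\mathcal C^1$-diffeomorphism of $\M$ with a dense wandering family that has bounded geometry, or is merely thick. Then $\M$ is homeomorphic to the $n$-sphere and the conclusions of Theorem~\ref{T:Dyn} hold.
\end{corollary}

Thus the answer to Question~\ref{Q:KM} is negative on every closed manifold of dimension at least two, including the spheres. Both cases $z^+\neq z^-$ and $z^+=z^-$ occur, since loxodromic and parabolic M\"obius maps have dense wandering families of round balls.

Theorems~\ref{T:Sphere} and~\ref{T:Dyn} are modeled on the theorem of J.~Lelong-Ferrand~\cite{LF71} and M.~Obata~\cite{Ob71} on closed manifolds with non-compact conformal group, and on the convergence property of quasiconformal groups~\cite{GM87}. The difference is that we have no control of the iterates inside the sets $D_i$. To get around this, we treat each $D_i$ as a point with a weight. This is O.~Schramm's transboundary idea~\cite{Sch95}, which was brought to the present problem in~\cite{Me21}; square summability of diameters appears in planar transboundary arguments in, e.g.,~\cite{Nt22}. Unlike~\cite{Me21,Me24}, we use no extremal distributions or invariant curve families. Instead we show in Section~\ref{S:Energy} that a transboundary $p$-energy of $f^k$ tends to zero for every $p<n$. Theorem~\ref{T:Sphere} then follows by averaging over perturbations of skeleta, in the manner of~\cite{FF60}, and Theorem~\ref{T:Dyn} from a potential estimate. The passage to $\mathcal C^1$-diffeomorphisms is a variant of~\cite[Lemma~2.3]{KM10}. The example of Theorem~\ref{T:Ex} is built in Section~\ref{S:Ex}, which can be read independently. It extends the description of Denjoy's circle examples by distribution functions (see, e.g.,~\cite[Section~3]{HJ13}), with the gradient of a convex function in place of a monotone function.

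\section{Quasiconformal maps and wandering families}\label{S:Prelim}

\noindent
We write $d$ for the distance in $\M$, $B(z,r)$ for open balls, and $\|\cdot\|$ for the operator norm. The volume of $B(z,r)$ is at most $Cr^n$ for all $r$, and at least $r^n/C$ for $r\le\diam\M$. It follows that
\begin{equation}\label{E:Kernel}
\sup_{w\in\M}\int_\M d(z,w)^{1-n}\,d\sigma(z)<\infty.
\end{equation}

A homeomorphism $F$ of $\M$ is \emph{quasiconformal} if it belongs to the Sobolev class $W^{1,n}$ and $\|DF\|^n\le KJ_F$ almost everywhere for some constant $K$, where $J_F=|\det DF|$. No orientation is assumed. We use the following standard facts; see~\cite{Va71,He01}.
\begin{enumerate}
\item[(Q1)] Quasiconformal homeomorphisms form a group that contains all bi-Lipschitz homeomorphisms, and hence all $\mathcal C^1$-diffeomorphisms.
\item[(Q2)] A quasiconformal $F$ is differentiable almost everywhere, preserves null sets, and satisfies $\int(g\circ F)J_F\,d\sigma=\int g\,d\sigma$ for measurable $g\ge0$.
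\item[(Q3)] A quasiconformal $F$ is locally quasisymmetric. In particular, there are $C_F,r_F>0$ such that
$$
\big(\diam F(B(z,5r))\big)^n\le C_F\,\sigma\big(F(B(z,r))\big),\quad z\in\M,\ r<r_F.
$$
\end{enumerate}

The iterates of a quasiconformal map $f$ are \emph{uniformly quasiconformal along} a measurable set $X$ if there is $K$ such that
\begin{equation}\label{E:UQC}
\|Df^k\|^n\le KJ_{f^k}\quad\text{almost everywhere on }X,\text{ for all }k\in\Z.
\end{equation}
A \emph{measurable bounded conformal structure} on an invariant set is a measurable field of inner products on it, uniformly comparable to the Riemannian metric and considered up to scale. It is \emph{$f$-invariant} if $Df$ is a similarity for these inner products at almost every point of the set. The same is then true of every $Df^k$, and so~\eqref{E:UQC} holds on that set.

In Sections~\ref{S:Energy}--\ref{S:Dyn}, the map $f$ and the family $\{D_i\}_{i\in I}$ satisfy the assumptions of Theorem~\ref{T:Sphere}. The set $I$ is countable, and the residual set $X$ is a Borel set. We put
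$$
d_i=\diam D_i,\qquad d_{i,k}=\diam f^k(D_i).
$$
Since $f$ permutes the family and no member is periodic, \eqref{E:Sum} gives
\begin{equation}\label{E:Null}
\sum_{i\in I}d_{i,k}^n=\sum_{i\in I}d_i^n,\qquad\text{and}\qquad\lim_{|k|\to\infty}d_{i,k}=0\ \text{ for each }i.
\end{equation}
We fix one member $D_*$ of the family and a point $z_*\in D_*$. The letter $C$ denotes positive constants that may depend on $\M$, $K$, and the family, but never on $k$.

\section{Transboundary energy}\label{S:Energy}

\noindent
For $1\le p<n$, we define the \emph{transboundary $p$-energy} of $f^k$ by
$$
\E_p(k)=\int_X\|Df^k\|^p\,d\sigma+\sum_{i\in I}d_{i,k}^{\,p}\,d_i^{\,n-p}.
$$
Theorems~\ref{T:Sphere} and~\ref{T:Dyn} will both be derived from the following statement.

\begin{proposition}\label{P:Energy}
\begin{enumerate}
\item[(a)] If $|k_j|\to\infty$ and $f^{k_j}(z_*)\to y$, then $f^{k_j}$ converges in measure to the constant map $y$.
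\item[(b)] If $1\le p<n$, then $\E_p(k)\to0$ as $|k|\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{Auxiliary lemmas}
We begin with the discrete part of the energy.

\begin{lemma}\label{L:Discrete}
If $1\le p<n$, then $\sum_{i\in I}d_{i,k}^{\,p}d_i^{\,n-p}\to0$ as $|k|\to\infty$.
\end{lemma}
\begin{proof}
Let $I_0\subset I$ be finite. By~\eqref{E:Null}, the sum over $I_0$ tends to zero. By H\"older's inequality and~\eqref{E:Null}, the sum over $I\setminus I_0$ is at most
$$
\Big(\sum_{i\in I}d_i^n\Big)^{p/n}\Big(\sum_{i\notin I_0}d_i^n\Big)^{1-p/n}.
$$
This does not depend on $k$, and it is arbitrarily small for a suitable $I_0$.
\end{proof}

The next lemma is a transboundary form of the usual estimate of a function by the Riesz potential of its gradient. For $z\in\M$, put
$$
\omega_i(z)=\left(\frac{d_i}{d_i+\dist(z,D_i)}\right)^{n-1}.
$$

\begin{lemma}\label{L:Riesz}
Let $u\in W^{1,1}(\M)$ be continuous. Then, for every $z\in\M$,
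$$
\int_\M|u-u(z)|\,d\sigma\le C\int_X\frac{|\nabla u(w)|}{d(z,w)^{n-1}}\,d\sigma(w)+C\sum_{i\in I}\omega_i(z)\osc_{D_i}u,
$$
where $\osc_{D_i}u=\sup_{D_i}u-\inf_{D_i}u$ and $C$ depends only on $\M$.
\end{lemma}
\begin{proof}
We use polar coordinates $(t,\theta)$ centered at $z$. Here $\theta$ is a unit tangent vector and $0<t<c(\theta)\le\diam\M$, with $c(\theta)$ the distance to the cut point. These coordinates cover an open set of full measure, on which $d\sigma=A(t,\theta)\,dt\,d\theta$. For $w$ in this set, let $\gamma_w$ be the minimizing geodesic from $z$ to $w$.

The Ricci curvature is at least $-(n-1)\kappa^2$ for some $\kappa>0$. By the Bishop--Gromov comparison theorem, $A(t,\theta)/\sinh^{n-1}(\kappa t)$ is non-increasing in $t$. Hence $A(t,\theta)\le Cs^{1-n}A(s,\theta)$ for $0<s\le t<c(\theta)$. As in the segment inequality of~\cite{CC96}, Fubini's theorem now gives, for Borel $g\ge0$,
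\begin{equation}\label{E:Segment}
\int_\M\Big(\int_{\gamma_w}g\,ds\Big)d\sigma(w)\le C\int_\M\frac{g(w)}{d(z,w)^{n-1}}\,d\sigma(w).
\end{equation}

We claim that
\begin{equation}\label{E:Shadow}
\sigma\{w\colon\gamma_w\cap\overline{D_i}\ne\emptyset\}\le C\omega_i(z).
\end{equation}
Let $r=\dist(z,D_i)$. If $r\le2d_i$, then $\omega_i(z)\ge3^{1-n}$ and the claim is trivial. Otherwise, let $N$ be the closed $d_i$-neighborhood of $\overline{D_i}$. Then $\sigma(N)\le Cd_i^n$ and $\dist(z,N)\ge r/2$, and each $\gamma_w$ that meets $\overline{D_i}$ has an arc of length $d_i$ in $N$. So~\eqref{E:Shadow} follows from~\eqref{E:Segment} with $g=\chi_N/d_i$.

For almost every $\theta$, the function $u$ is locally absolutely continuous in $t\in(0,c(\theta))$, with $|\partial_tu|\le|\nabla u|$ almost everywhere. Therefore, for almost every $w$, the set $u(\gamma_w\cap X)\subset\R$ has measure at most $\int_{\gamma_w}\chi_X|\nabla u|\,ds$. The interval $u(\gamma_w)$ is covered by this set and by the sets $u(\overline{D_i})$ for which $\overline{D_i}$ meets $\gamma_w$. Thus
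$$
|u(w)-u(z)|\le\int_{\gamma_w}\chi_X|\nabla u|\,ds+\sum_{i\colon\gamma_w\cap\overline{D_i}\neq\emptyset}\osc_{D_i}u.
$$
It remains to integrate in $w$ and to apply~\eqref{E:Segment} and~\eqref{E:Shadow}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Energy}}
(a) Fix $\eps,\eta>0$. For $0<t<\eps/2$, consider the Lipschitz function
$$
\varphi(z)=\min\left\{1,\ \frac{\log^+(d(z,y)/t)}{\log(\eps/t)}\right\}.
$$
It vanishes on $B(y,t)$, equals 1 outside $B(y,\eps)$, and satisfies $\int|\nabla\varphi|^nd\sigma\le C(\log(\eps/t))^{1-n}$. Choose $t$ so that this integral is at most $\eta^n$, and let $L$ be the Lipschitz constant of $\varphi$.

Put $u_j=\varphi\circ f^{k_j}$. By~\eqref{E:UQC} and (Q2),
$$
\int_X|\nabla u_j|^n\,d\sigma\le K\int_\M\big(|\nabla\varphi|^n\circ f^{k_j}\big)J_{f^{k_j}}\,d\sigma\le K\eta^n,
$$
and so $\int_X|\nabla u_j|\,d\sigma\le C\eta$. Also, $\osc_{D_i}u_j\le Ld_{i,k_j}$. Since $\diam f^{k_j}(D_*)\to0$, the function $u_j$ vanishes on $D_*$ for all large $j$.

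For such $j$, we apply Lemma~\ref{L:Riesz} to $u_j$ and average over $z\in D_*$. If $z_i\in D_i$, then $\omega_i(z)\le d_i^{\,n-1}d(z,z_i)^{1-n}$, so~\eqref{E:Kernel} controls both terms on the right. We obtain
$$
\int_\M u_j\,d\sigma\le C\eta+CL\sum_{i\in I}d_{i,k_j}d_i^{\,n-1},
$$
where $C$ does not depend on $\eta$ or $t$. The last sum tends to zero by Lemma~\ref{L:Discrete}. Hence
$$
\limsup_{j\to\infty}\sigma\{z\colon d(f^{k_j}(z),y)\ge\eps\}\le C\eta.
$$
Since $\eta$ is arbitrary, (a) follows.

(b) By Lemma~\ref{L:Discrete} and compactness of $\M$, it is enough to show that $\int_X\|Df^{k_j}\|^pd\sigma\to0$ for every sequence as in~(a). For each measurable $G\subseteq\M$, H\"older's inequality, \eqref{E:UQC}, and (Q2) give
$$
\int_{X\cap G}\|Df^k\|^p\,d\sigma\le\sigma(G)^{1-p/n}\big(K\sigma(f^k(G))\big)^{p/n}.
$$
Apply this to $G_j=f^{-k_j}(B(y,\eps))$ and to its complement. The first integral is at most $C\eps^p$. The second one tends to zero, because $\sigma(\M\setminus G_j)\to0$ by~(a). Now let $\eps\to0$.
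\qed

\section{Perturbed skeleta and proof of Theorem~\ref{T:Sphere}}\label{S:Sphere}

\noindent
We will show that $\E_m(k)$ bounds the probability that the image under $f^k$ of a random $m$-dimensional complex meets a random $(n-m)$-dimensional complex. The following lemma handles the intersections that take place in $X$. It is important that its constant does not depend on the dilatation of $F$.

\begin{lemma}\label{L:Outer}
Let $F$ be a quasiconformal homeomorphism of $\M$, let $1\le m\le n-1$, and let $\nu$ be an outer measure on $\M$ such that
$$
\nu(E)\le(\diam E)^{n-m}(\diam F(E))^m\quad\text{for all }E\subseteq\M.
$$
Then $\nu(E)\le C\int_E\|DF\|^m\,d\sigma$ for every measurable $E$, where $C$ depends only on $\M$.
\end{lemma}
\begin{proof}
First let $\sigma(E)=0$, and let $U\supseteq E$ be open. By the $5r$-covering lemma, there are disjoint balls $B_l=B(z_l,r_l)\subseteq U$, with $r_l<\min\{r_F,\diam\M\}$, such that the balls $B(z_l,5r_l)$ cover $E$. By (Q3) and H\"older's inequality,
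$$
\nu(E)\le C'\sum_l\sigma(B_l)^{1-m/n}\sigma(F(B_l))^{m/n}\le C'\sigma(U)^{1-m/n}\sigma(\M)^{m/n},
$$
where $C'$ depends on $F$ but not on $U$. Hence $\nu(E)=0$.

Next suppose that $F$ is differentiable with $\|DF\|<\lambda$ at each point of a measurable set $E$, and again let $U\supseteq E$ be open. Every sufficiently small closed ball of radius $r$ centered at a given point of $E$ lies in $U$ and has an image of diameter at most $2\lambda r$. By the Vitali covering theorem, a disjoint sequence of such balls covers $E$ up to a null set, which has $\nu$-measure zero by the first step. If $r_l$ are their radii, then
$$
\nu(E)\le2^n\lambda^m\sum_lr_l^n\le C\lambda^m\sigma(U).
$$
Thus $\nu(E)\le C\lambda^m\sigma(E)$.

An arbitrary measurable set is the union of a null set, a set on which $DF=0$, and sets on which $2^{l-1}\le\|DF\|<2^l$, $l\in\Z$. We apply the second step to these sets, with $\lambda\to0$ and $\lambda=2^l$ respectively, and add.
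\end{proof}

By an \emph{$m$-complex} we mean a finite union of Lipschitz images in $\M$ of the standard $m$-simplex.

\begin{lemma}\label{L:Miss}
Let $1\le m\le n-1$, let $A$ be an $m$-complex, and let $A'$ be an $(n-m)$-complex. Then there is a homeomorphism $\Psi$ of $\M$ with $\Psi(A)\cap A'=\emptyset$.
\end{lemma}
\begin{proof}
Embed $\M$ smoothly in some $\R^N$, and let $\pi$ be the nearest point retraction of a tubular neighborhood onto $\M$. If $V$ is a small enough ball centered at $0\in\R^N$, then the maps $\Phi_v(z)=\pi(z+v)$, $v\in V$, are 2-Lipschitz diffeomorphisms of $\M$. Let $\mathbb P$ be the normalized Lebesgue outer measure on $V$. The preimage under $\pi$ of a ball of radius $r$ has volume at most $Cr^n$, and so
$$
\mathbb P\{v\colon\Phi_v(z)\in B(w,r)\}\le Cr^n,\quad z,w\in\M,\ r>0.
$$

In the rest of the proof the constants may depend on $A$ and $A'$. Let $E\subseteq\M$, $w\in E$, and $\diam E\le r\le\diam\M$ with $r>0$. The set $A$ is covered by at most $Cr^{-m}$ balls of radius $r$. If $\Phi_v(A)$ meets $E$, then $\Phi_v$ sends the center of one of these balls into $B(w,4r)$. Letting $r$ decrease to $\diam E$, and arguing in the same way for $A'$, we get
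\begin{equation}\label{E:Hit}
\begin{aligned}
\mathbb P\{v\colon\Phi_v(A)\cap E\neq\emptyset\}&\le C(\diam E)^{n-m},\\
\mathbb P\{v'\colon\Phi_{v'}(A')\cap E\neq\emptyset\}&\le C(\diam E)^{m}.
\end{aligned}
\end{equation}

For $k\in\Z$, define an outer measure on $\M$ by
$$
\nu_k(E)=(\mathbb P\times\mathbb P)\big\{(v,v')\colon f^k\big(E\cap\Phi_v(A)\big)\cap\Phi_{v'}(A')\neq\emptyset\big\}.
$$
For each pair in this set, $\Phi_v(A)$ meets $E$ and $\Phi_{v'}(A')$ meets $f^k(E)$. Hence~\eqref{E:Hit} gives
$$
\nu_k(E)\le C(\diam E)^{n-m}(\diam f^k(E))^m.
$$
We use this inequality directly for the sets $\overline{D_i}$, and through Lemma~\ref{L:Outer} for $X$. The result is
$$
\nu_k(\M)\le\nu_k(X)+\sum_{i\in I}\nu_k(\overline{D_i})\le C\,\E_m(k).
$$
By Proposition~\ref{P:Energy}, $\nu_k(\M)<1$ for large $k$. For such $k$ there is a pair $(v,v')$ with $f^k(\Phi_v(A))\cap\Phi_{v'}(A')=\emptyset$, and we take $\Psi=\Phi_{v'}^{-1}\circ f^k\circ\Phi_v$.
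\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sphere}]
Fix a smooth triangulation of $\M$, and denote its $m$-skeleton by $T_m$. For $1\le m\le n-1$, let $T_m'$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension at least $m$. It is an $(n-m)$-complex. Each simplex of the subdivision is the join of its faces in $T_{m-1}$ and in $T_m'$, and so $\M\setminus T_m'$ deformation retracts onto $T_{m-1}$. By Lemma~\ref{L:Miss}, there is a homeomorphism $\Psi$ of $\M$ with $\Psi(T_m)\subseteq\M\setminus T_m'$.

The inclusion of $T_m$ induces a surjection onto $H_m(\M;\Z)$, and $\Psi$ induces an automorphism of this group. Their composition factors through $H_m(\M\setminus T_m';\Z)=H_m(T_{m-1};\Z)=0$. Hence $H_m(\M;\Z)=0$ for $1\le m\le n-1$.

For $m=1$, the connected graph $T_1$ carries the fundamental group of $\M$, and $\Psi(T_1)$ lies in one component of $\M\setminus T_1'$. This component is contractible, and so $\M$ is simply connected.

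By the theorems of Hurewicz and Whitehead, $\M$ is homotopy equivalent to the $n$-sphere. A closed smooth manifold with this property is homeomorphic to the $n$-sphere. This is classical for $n=2$, and is due to Perelman for $n=3$ (see~\cite{MT07}), Freedman~\cite{Fr82} for $n=4$, and Smale~\cite{Sm61} for $n\ge5$.
\end{proof}

\section{Proof of Theorem~\ref{T:Dyn}}\label{S:Dyn}

\noindent
In this section the family is assumed to be thick. This allows us to pass from convergence in measure to a statement about every path.

\begin{lemma}\label{L:Path}
Suppose that $|k_j|\to\infty$ and $f^{k_j}(z_*)\to y$. Let $\delta>0$, and let $\gamma_j$ be paths in $\M$, each with endpoints at distance at least $\delta$. Then $\dist(y,f^{k_j}(\gamma_j))\to0$.
\end{lemma}
\begin{proof}
Put $u_j(z)=d(f^{k_j}(z),y)$ and
$$
g_j=\|Df^{k_j}\|\chi_X+\sum_{i\in I}\frac{d_{i,k_j}}{d_i}\chi_{D_i}.
$$
We have $|\nabla u_j|\le\|Df^{k_j}\|$ almost everywhere, and $\osc_{D_i}u_j\le d_{i,k_j}$. Since $d(z,w)\le d_i+\dist(z,D_i)$ for $w\in D_i$, condition~\eqref{E:Thick} gives
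$$
\omega_i(z)\le\frac1{c\,d_i}\int_{D_i}d(z,w)^{1-n}\,d\sigma(w).
$$
Lemma~\ref{L:Riesz} therefore yields, for every $z\in\M$,
\begin{equation}\label{E:Point}
u_j(z)\le C\int_\M u_j\,d\sigma+C\int_\M\frac{g_j(w)}{d(z,w)^{n-1}}\,d\sigma(w).
\end{equation}
Let $p=n-1/2$ and $q=p/(p-1)$. By Proposition~\ref{P:Energy}, we have $\int u_j\,d\sigma\to0$ and $\|g_j\|_{L^p}^p\le C\E_p(k_j)\to0$.

For $s\in[0,\delta]$, let $\zeta_j(s)$ be the first point of $\gamma_j$ at distance $s$ from its initial point. The corresponding parameter value is monotone in $s$, so $\zeta_j$ is a Borel map. Let $\nu_j$ be the image under $\zeta_j$ of the normalized Lebesgue measure on $[0,\delta]$. This is a probability measure on $\gamma_j$, and the triangle inequality gives $\nu_j(B(w,t))\le2t/\delta$. Consequently,
$$
\int_\M\nu_j(B(w,t))^q\,d\sigma(w)\le\Big(\frac{2t}\delta\Big)^{q-1}\int_\M\nu_j(B(w,t))\,d\sigma(w)\le C_\delta\,t^{q-1+n}.
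$$
With $t_l=2^{1-l}\diam\M$, the potential $U_j(w)=\int d(z,w)^{1-n}d\nu_j(z)$ is at most $C\sum_{l\ge0}t_l^{1-n}\nu_j(B(w,t_l))$. Hence
$$
\|U_j\|_{L^q}\le C_\delta\sum_{l\ge0}t_l^{\,1-n+(q-1+n)/q}=C_\delta\sum_{l\ge0}t_l^{\,1-(n-1)/p}.
$$
The last series converges because $p>n-1$, and its sum does not depend on $j$. Integrating~\eqref{E:Point} against $\nu_j$, we conclude that
$$
\min_{\gamma_j}u_j\le C\int_\M u_j\,d\sigma+C\|g_j\|_{L^p}\|U_j\|_{L^q}\to0.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:Conv}
If $|k_j|\to\infty$, $f^{k_j}(z_*)\to y$, and $f^{-k_j}(z_*)\to x$, then $f^{k_j}\to y$ locally uniformly on $\M\setminus\{x\}$.
\end{lemma}
\begin{proof}
Suppose not. After passing to a subsequence, there are $\eps>0$ and points $z_j\to z\neq x$ with $d(f^{k_j}(z_j),y)\ge2\eps$. The balls $B_j=B(f^{k_j}(z_j),\eps)$ have volumes bounded away from zero, and $f^{-k_j}\to x$ in measure by Proposition~\ref{P:Energy}. So we can choose $w_j\in B_j$ with $f^{-k_j}(w_j)\to x$. Let $\gamma_j$ be the image under $f^{-k_j}$ of a minimizing geodesic from $f^{k_j}(z_j)$ to $w_j$. The endpoints of $\gamma_j$ converge to the distinct points $z$ and $x$, while $f^{k_j}(\gamma_j)\subseteq B_j$ stays at distance at least $\eps$ from $y$. This contradicts Lemma~\ref{L:Path}.
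\end{proof}

We can now finish the proof of Theorem~\ref{T:Dyn}. Let $y=\lim f^{k_j}(z_*)$, $k_j\to+\infty$, be an accumulation point of the forward orbit of $z_*$. We may assume that $f^{-k_j}(z_*)$ converges to a point $x$. Choose $z$ with $z\ne x$ and $f(z)\neq x$. By Lemma~\ref{L:Conv},
$$
f(y)=\lim_{j\to\infty}f(f^{k_j}(z))=\lim_{j\to\infty}f^{k_j}(f(z))=y.
$$
The same lemma shows that every fixed point other than $x$ equals $y$. Thus $f$ has at most two fixed points, and the forward orbit of $z_*$ accumulates only at fixed points. By continuity of $f$, an orbit cannot pass in one step from a small neighborhood of one fixed point to a small neighborhood of the other. Therefore $f^k(z_*)$ converges to a fixed point $z^+$ as $k\to+\infty$. In the same way, $f^{-k}(z_*)$ converges to a fixed point $z^-$. Lemma~\ref{L:Conv}, applied with $k_j=j$ and with $k_j=-j$, gives the asserted convergence.

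If $z\neq z^\pm$, then $z$ is not periodic, and it has a neighborhood $U$ with $f^k(U)\cap U=\emptyset$ for all large $k$. A smaller neighborhood is then disjoint from all its iterates. So the non-wandering set is $\{z^+,z^-\}$. The topological entropy of a continuous map of a compact metric space equals that of its restriction to the non-wandering set~\cite[Chapter~8]{Wa82}, and so it is zero.
\qed

\section{Proofs of Corollary~\ref{C:C1} and Theorem~\ref{T:Tori}}\label{S:C1}

\noindent
For surfaces and domains with bounded geometry, the next lemma is~\cite[Lemma~2.3]{KM10}. We give a proof for thick families in any dimension.

\begin{lemma}\label{L:UQC}
If a $\mathcal C^1$-diffeomorphism $f$ of $\M$ has a dense thick wandering family, then its iterates are uniformly quasiconformal along the residual set $X$.
\end{lemma}
\begin{proof}
Fix $z\in X$ and $k\in\Z$, and put $F=f^k$ and $L=DF(z)$. The point $z$ lies in the closure of $\bigcup_iD_i$, but not in the closure of any single $D_i$. So each neighborhood of $z$ meets infinitely many members of the family. As $\sum_id_i^n<\infty$, some sequence of members $D$ shrinks to $z$. Below, $o(1)$ refers to this sequence.

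We work in normal coordinates at $z$ and at $F(z)$, with Euclidean diameters and Euclidean volume $|\cdot|$. Let $t=\diam D$. Both $D$ and $F(D)$ belong to the family, so~\eqref{E:Thick} gives, far enough along the sequence,
$$
|D|\ge\frac c2\,t^n,\qquad|F(D)|\ge\frac c2\,(\diam F(D))^n.
$$
Let $e$ be a unit vector with $|Le|=\|L\|$. The projection of $D$ along $e$ has $(n-1)$-dimensional measure at most $(2t)^{n-1}$. By Fubini's theorem, some line parallel to $e$ contains two points of $D$ at distance at least $c't$, where $c'=2^{-n-1}c$. Since $DF$ is continuous,
$$
\diam F(D)\ge(\|L\|-o(1))\,c't,\qquad|F(D)|\le(|\det L|+o(1))(2t)^n.
$$
In the limit we get $(c/2)(c'\|L\|)^n\le2^n|\det L|$. This is~\eqref{E:UQC}, with $K$ depending only on $c$ and $n$.
\end{proof}

Corollary~\ref{C:C1} follows at once from Lemma~\ref{L:UQC} and Theorems~\ref{T:Sphere} and~\ref{T:Dyn}.

\begin{proof}[Proof of Theorem~\ref{T:Tori}]
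The map $f$ takes $h^{-1}(x)$ onto $h^{-1}(R(x))$, and $R$ has no periodic points. Hence the wandering domains form a wandering family, whose residual set is contained in $\Lambda$. Under either assumption of~(a), condition~\eqref{E:UQC} holds. Since $\T^n$ is not a sphere, (a) follows from Theorem~\ref{T:Sphere}.

Part~(b) follows from Corollary~\ref{C:C1} once we check that the family is dense. Let $U$ be an open ball in $\T^n$. If $h$ is constant on $U$, then $U$ lies in a wandering domain. Otherwise $h(U)$ is uncountable, and so it contains a point $x'$ whose fiber is a single point of $U$. Then $x'$ lies outside the compact set $h(\T^n\setminus U)$, so all fibers over a neighborhood of $x'$ are contained in $U$. By minimality of $R$, one of these fibers has non-empty interior.
\end{proof}

\section{Convex potentials and proof of Theorem~\ref{T:Ex}}\label{S:Ex}

\noindent
The subdifferential of $r|x|$ at the origin is the closed ball of radius $r$. So the gradient of a convex function with a conical singularity at each point of an orbit of $R$ blows this orbit up to round balls, and we will conjugate $R$ by such a gradient. The difficulty is that the Hessian of a cone is degenerate in the radial direction, and the interaction of two cones could destroy the Lipschitz bound. To prevent this, we add to each cone a larger multiple of $|x|^{3/2}$. At any point, the Hessians of the added terms then dominate the Hessians of all cones but one.

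\subsection{The potential}
Write $|x|_\T=\dist(x,\Z^n)$. Fix a smooth $\Z^n$-periodic function $Q\colon\R^n\to[0,n]$ such that $Q(x)=|x|^2$ for $|x|\le1/4$, and $Q(x)\ge|x|_\T^2$ for all $x$. For $0\le\delta\le1$, put
$$
\rho=\rho_\delta=(Q+\delta^2)^{1/2}.
$$
If $\delta>0$ and $|x|\le1/4$, then
$$
D^2\rho=\rho^{-1}\Big(\id-\frac{xx^t}{\rho^2}\Big),\qquad D^2(\rho^{3/2})=\frac32\,\rho^{-1/2}\Big(\id-\frac{xx^t}{2\rho^2}\Big).
$$
Where $|x|_\T\ge1/4$, we have $1/4\le\rho\le\sqrt{n+1}$, and the first two derivatives of $\rho$ are bounded uniformly in $\delta$. Hence there is $C_0\ge1$, depending only on $Q$, such that $\rho$ and $\rho^{3/2}$ are $C_0$-Lipschitz for all $\delta\in[0,1]$ and, for $\delta>0$,
\begin{equation}\label{E:Hess}
\begin{aligned}
D^2\rho&\ge-C_0\id,&\|D^2\rho\|&\le C_0\rho^{-1},\\
D^2(\rho^{3/2})&\ge\big(\tfrac12\rho^{-1/2}-C_0\big)\id,\quad&\|D^2(\rho^{3/2})\|&\le C_0\rho^{-1/2}.
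\end{aligned}
\end{equation}
Inequalities between symmetric matrices are meant in the sense of quadratic forms.

Choose $\lambda\in(0,1)$ so that $\theta=\lambda^{-3}-1$ satisfies $13C_0\theta\le\eps$. By~\eqref{E:Dioph}, there is $a>0$ with $|k\alpha|_\T\ge a\lambda^{|k|/2}$ for all $k\neq0$. Put
$$
w_k=a\lambda^{|k|},\qquad r_k=w_k^3,\qquad k\in\Z.
$$
By decreasing $a$, we arrange that $\sum_kw_k\le1/(4C_0)$. These choices give
\begin{equation}\label{E:Slow}
|w_{k+1}-w_k|\le\theta w_k,\qquad|r_{k+1}-r_k|\le\theta r_k,
\end{equation}
and
\begin{equation}\label{E:Sep}
|(k-l)\alpha|_\T\ge w_l\quad\text{whenever }k\neq l\text{ and }|k|\le|l|.
\end{equation}
The potential is
$$
u_\delta(x)=\frac{|x|^2}2+\sum_{k\in\Z}\Big(w_k\,\rho_\delta(x-k\alpha)^{3/2}+r_k\,\rho_\delta(x-k\alpha)\Big),\quad x\in\R^n.
$$

\subsection{Smooth approximations}
Let $\delta>0$. Then $u_\delta$ is smooth, and we put $H_\delta=\nabla u_\delta$. The map $H_\delta-\id$ is $\Z^n$-periodic and bounded by $1/2$. For a given point $x$, we abbreviate
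$$
s_k=\rho_\delta(x-k\alpha),\qquad\mu=1+\sum_{k\in\Z}w_ks_k^{-1/2}.
$$
By~\eqref{E:Hess} and the bound on $\sum_kw_k$,
\begin{equation}\label{E:Convex}
DH_\delta(x)\ge\Big(1-2C_0\sum_kw_k+\frac12\sum_kw_ks_k^{-1/2}\Big)\id\ge\frac\mu2\id.
\end{equation}
Thus $u_\delta(x)-|x|^2/4$ is convex, $H_\delta$ is a diffeomorphism of $\R^n$, and its inverse $h_\delta$ is 2-Lipschitz.

\begin{lemma}\label{L:OneCone}
For every $x\in\R^n$ there is $l\in\Z$ such that $\sum_{k\neq l}r_k/s_k\le2\mu$.
\end{lemma}
\begin{proof}
Call $k$ \emph{close} if $s_k<w_k^4$. If $k$ is not close, then $r_k/s_k\le w_ks_k^{-1/2}$. So the indices that are not close contribute at most $\mu$, and if no index is close we may take any $l$.

Since $s_k\ge\delta$, only finitely many indices are close. Let $l$ be one of them with the largest absolute value. Then $\mu\ge w_ls_l^{-1/2}\ge1/w_l$. If $k\neq l$ is close, then $s_k+s_l\ge|(k-l)\alpha|_\T\ge w_l$ by~\eqref{E:Sep}, and so $s_k\ge w_l-w_l^4\ge w_l/2$. The close indices other than $l$ therefore contribute at most $2w_l^{-1}\sum_kr_k\le\mu$.
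\end{proof}

\begin{lemma}\label{L:Lip}
Let $f_\delta(y)=H_\delta(h_\delta(y)+\alpha)$. Then $f_\delta-\id$ is $\eps$-Lipschitz.
\end{lemma}
\begin{proof}
Shifting the index of summation, we find $H_\delta(x+\alpha)=H_\delta(x)+\alpha+G(x)$, where
$$
G(x)=\sum_{k\in\Z}\Big((w_{k+1}-w_k)\nabla(\rho^{3/2})(x-k\alpha)+(r_{k+1}-r_k)\nabla\rho(x-k\alpha)\Big).
$$
Hence $f_\delta-\id=\alpha+G\circ h_\delta$, and we have to show that $\|DG(x)S^{-1}\|\le\eps$ for every $x$, where $S=DH_\delta(x)$.

Let $l$ be given by Lemma~\ref{L:OneCone}, and put $P=r_lD^2\rho(x-l\alpha)$. By that lemma, \eqref{E:Hess}, and~\eqref{E:Slow}, we can write
$$
S=P+E,\qquad DG(x)=\tau P+E',
$$
where $|\tau|\le\theta$, $\|E\|\le3C_0\mu$, and $\|E'\|\le3C_0\theta\mu$. By~\eqref{E:Convex}, $\|S^{-1}\|\le2/\mu$. We have no useful bound on $P$ itself, but
$$
\|PS^{-1}\|=\|\id-ES^{-1}\|\le1+6C_0\le7C_0.
$$
Therefore $\|DG(x)S^{-1}\|\le7C_0\theta+6C_0\theta\le\eps$.
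\end{proof}

\subsection{Passage to the limit}
The maps $h_\delta-\id$ and $f_\delta-\id$ are periodic, uniformly bounded, and uniformly Lipschitz. Along some sequence $\delta\to0$, the maps $h_\delta$ and $f_\delta$ therefore converge uniformly to maps $\tilde h$ and $\tilde f$. The limits commute with integer translations, $\tilde h$ is 2-Lipschitz, $\tilde f-\id$ is $\eps$-Lipschitz, and
$$
\tilde h\circ\tilde f=\tilde h+\alpha.
$$
As $\eps<1$, the map $\tilde f$ is a bi-Lipschitz homeomorphism, and $\id+t(\tilde f-\id)$, $0\le t\le1$, is an isotopy. So $\tilde f$ descends to an orientation preserving homeomorphism $f$ of $\T^n$ that satisfies~(a). The map $\tilde h$ descends to a map $h$ homotopic to the identity, with $h\circ f=R\circ h$.

It remains to find the fibers of $h$. The functions $u_\delta$ converge uniformly to $u_0$, and so $u_0$ is strictly convex. The point $h_\delta(y)$ minimizes $x\mapsto u_\delta(x)-\langle x,y\rangle$. Hence $\tilde h(y)$ is the unique minimizer of $x\mapsto u_0(x)-\langle x,y\rangle$. In other words, $\tilde h^{-1}(x)$ is the subdifferential
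$$
\partial u_0(x)=\{y\in\R^n\colon u_0(x+v)\ge u_0(x)+\langle y,v\rangle\ \text{for all }v\in\R^n\}.
$$

By dominated convergence, a convergent series of functions that are differentiable at $x$ and have summable Lipschitz constants is differentiable at $x$. If $x\notin\Z\alpha+\Z^n$, this applies to the series defining $u_0$, and $\partial u_0(x)$ is a single point. If $x\in k\alpha+\Z^n$, it applies after we remove the term $r_k\rho_0(\cdot-k\alpha)$, because $|v|^{3/2}$ is differentiable at $0$. In this case there is $b\in\R^n$ with
$$
u_0(x+v)=u_0(x)+\langle b,v\rangle+r_k|v|+o(|v|),\quad v\to0.
$$
Since $u_0$ is convex, it follows that $\partial u_0(x)$ is the closed ball of radius $r_k$ centered at $b$.

As $r_k<1/2$, we conclude that $B_k=h^{-1}(R^k(0))$ is a closed round ball of radius $r_k$ in $\T^n$, and that all other fibers of $h$ are points. The balls $B_k$ are disjoint and $f(B_k)=B_{k+1}$. So $f$ has a wandering open set and is not conjugate to a translation. Thus $f$ has Denjoy type. Finally, let $k\neq l$ and $|k|\le|l|$. Since $h$ is 2-Lipschitz, \eqref{E:Sep} gives
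$$
\frac{\dist(B_k,B_l)}{\min\{\diam B_k,\diam B_l\}}\ge\frac{w_l/2}{2w_l^3}\ge\frac1{4a^2}.
$$
This proves~(b).
\qed

\medskip
By Theorem~\ref{T:Sphere}, the minimal set of this map has positive measure, and the iterates are not uniformly quasiconformal along it.

\section{An example for larger exponents}\label{S:Exponent}

\noindent
We close by showing that the exponent in Theorem~\ref{T:Sphere} is sharp on every manifold.

\begin{proposition}\label{P:Exponent}
Every closed connected Riemannian $n$-manifold $\M$ has a $\mathcal C^\infty$-diffeomorphism with a wandering family $\{D_i\}_{i\in I}$ whose union has full measure, and such that $\sum_i(\diam D_i)^p<\infty$ for all $p>n$.
\end{proposition}
\begin{proof}
Let $f$ be the time-one map of the gradient flow of a Morse function. Let $W$ be the open invariant set of points that tend to a sink in forward time and to a source in backward time. It has full measure, because its complement is a finite union of stable and unstable manifolds of dimension less than $n$. The sinks and sources are hyperbolic. So there is $\lambda<1$ such that, on each compact subset of $W$, the iterates $f^k$ approach the sinks or the sources uniformly as $k\to\pm\infty$, and $\|Df^k\|$ is at most a constant times $\lambda^{|k|}$. In particular, the group generated by $f$ acts freely and properly on $W$, and the quotient is a smooth manifold.

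By the Vitali covering theorem, almost all of the quotient is covered by countably many disjoint smoothly embedded closed cubes. Lift them to cubes $Q_j\subset W$, $j\ge1$. The sets $f^k(Q_j)$ are pairwise disjoint and cover almost all of $\M$. Divide $Q_j$ into $N_j^n$ subcubes that are equal in its parametrization. The interiors of all these subcubes, together with their iterates, form a wandering family whose union has full measure.

The image under $f^k$ of a subcube of $Q_j$ has diameter at most $C_j\lambda^{|k|}/N_j$, where $C_j$ does not depend on $N_j$ or $k$. Hence the contribution of $Q_j$ to $\sum_i(\diam D_i)^p$ is at most
$$
C_j^p\,N_j^{\,n-p}\sum_{k\in\Z}\lambda^{p|k|}<\infty.
$$
Choose $N_j\ge C_j$ so large that this is at most $2^{-j}$ for $p=n+1/j$. All diameters are then at most 1, and so the contribution of $Q_j$ is at most $2^{-j}$ for every $p\ge n+1/j$. For a given $p>n$, this covers all but finitely many $j$.
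\end{proof}

\end{document}
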